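\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\qh}{\mathrm{qh}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Filt}{\mathrm{Filt}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}

\title{Lattices of quasi-hereditary structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quasi-hereditary structures on a finite-dimensional algebra form a finite poset. Flores, Kimura and Rognerud conjectured that, for the incidence algebra of a poset $P$, this is a lattice exactly when $P$ contains no crown. We show that their condition is necessary but not sufficient, and find the correct one: besides the crowns one must exclude, up to duality, one infinite family and three further posets. We also determine the acyclic quivers whose path algebras have a lattice of quasi-hereditary structures. The starting point is Cipriani and Woolf's numerical criterion for highest-weight categories, which we adapt to compare two structures.
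\end{abstract}

\subjclass{16G20 (primary), 16G10, 06A07 (secondary)}
\keywords{Quasi-hereditary algebra, incidence algebra, lattice}

\maketitle

\section{Introduction}

Quasi-hereditary algebras, and the highest-weight categories formed by their modules, go back to Cline, Parshall and Scott \cite{CPS}. The definition involves an ordering of the simple modules, and different orderings may or may not produce the same standard modules. Dlab and Ringel \cite{DR89} showed that the hereditary algebras are those for which every ordering is quasi-hereditary. At the other extreme, Coulembier \cite{Cou} showed that a simple-preserving duality leaves at most one possible family of standard modules.

Flores, Kimura and Rognerud \cite{FKR} study the set $\qh(\Lambda)$ of all such families, the \emph{quasi-hereditary structures} on an algebra $\Lambda$. Ringel's characteristic tilting modules \cite{Rin} embed it in the poset of tilting modules; see \cite{ACKT,Tsu} for descriptions of the image. The Tamari lattices and the weak orders on symmetric groups arise in this way, and Flores, Kimura and Rognerud ask for which algebras $\qh(\Lambda)$ is a lattice. They answer this for path algebras of trees and for hereditary incidence algebras \cite[Thms 1.6, 1.9]{FKR}. For the incidence algebra $kP$ of an arbitrary finite poset $P$ they conjecture \cite[Conj.~1.8]{FKR} that $\qh(kP)$ is a lattice if, and only if, $P$ contains no \emph{crown}
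\[
Z_{2n}\colon\quad a_1<b_1>a_2<b_2>\cdots>a_n<b_n>a_1 \qquad (n\geq 2).
\]
Here and below, `contains' refers to full subposets. Our main result settles the conjecture. The additional posets which appear in it are listed in Definition \ref{def:forbidden} and drawn in Figure \ref{fig:forbidden}.

\begin{thm1}
Let $P$ be a finite poset and $k$ a field. Then $\qh(kP)$ is a lattice if, and only if, neither $P$ nor its opposite contains a crown, one of the posets $B$, $C$, $F$, or one of the posets $U_n$ for $n\geq1$.
\end{thm1}

None of the additional posets contains a crown. Thus one implication of the conjecture is true and the other is false. The smallest counterexamples have seven elements, and there are exactly five of that size.

\begin{figure}
\centering
\begin{tikzpicture}[yscale=1.3,every node/.style={inner sep=1.5pt,font=\small}]
\begin{scope}
\node(x)at(0,0){$x$};\node(s)at(.6,.6){$s$};\node(j)at(0,1.2){$j$};
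\node(t)at(-.6,1.8){$t$};\node(y)at(0,2.4){$y$};
\node(c)at(-1,.9){$c$};\node(d)at(1,1.5){$c'$};
\draw(x)--(s)--(j)--(t)--(y) (x)--(c)--(t) (s)--(d)--(y);
\node at(0,-.5){$B$};
\end{scope}
\begin{scope}[xshift=2.8cm]
\node(x1)at(0,0){$x_1$};\node(x2)at(.4,.5){$x_2$};\node(x3)at(.4,1){$x_3$};
\node(y1)at(-.4,1.4){$y_1$};\node(y2)at(-.4,1.9){$y_2$};\node(y3)at(0,2.4){$y_3$};
\node(a)at(-.6,.7){$a$};\node(b)at(.6,1.7){$b$};\node(c)at(1.4,1.2){$c$};
\draw(x1)--(x2)--(x3)--(y1)--(y2)--(y3) (x1)--(a)--(y1) (x3)--(b)--(y3);
\draw(x1)to[bend right=30](c) (c)to[bend right=30](y3);
\node at(0,-.5){$C$};
\end{scope}
\begin{scope}[xshift=6.2cm]
\node(x)at(0,0){$x$};\node(c)at(-1,.8){$c$};\node(j)at(0,.8){$j$};\node(d)at(1,.8){$c'$};
\node(z0)at(-.6,1.6){$z_0$};\node(z2)at(.6,1.6){$z_2$};\node(z1)at(0,2.4){$z_1$};
\draw(x)--(c)--(z0)--(z1)--(z2)--(d)--(x)--(j)--(z0) (j)--(z2);
\node at(0,-.5){$F$};
\end{scope}
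\begin{scope}[xshift=9.2cm]
\node(x)at(0,0){$x$};\node(j)at(0,.8){$j$};\node(z1)at(0,1.6){$z_1$};
\node(z0)at(-.9,2.4){$z_0$};\node(z2)at(.9,2.4){$z_2$};
\node(c)at(-.9,1.2){$c$};\node(d)at(.9,1.2){$c'$};
\draw(x)--(c)--(z0)--(z1)--(z2)--(d)--(x)--(j)--(z1);
\node at(0,-.5){$U_1$};
\end{scope}
\end{tikzpicture}
\caption{Crown-free obstructions to the lattice property.}
\label{fig:forbidden}
\end{figure}

The proof begins with an idea of Cipriani and Woolf \cite[Thm 4.1]{CW}. They bound the length of a projective object by the value which Bernstein--Gelfand--Gelfand reciprocity would predict, and show that equality forces a standard filtration. For incidence algebras this count says that an ordering is quasi-hereditary when it has a single local maximum on each interval. We apply the same bound a second time, to the standard modules of one structure measured against another. This identifies $\qh(kP)$ with a set of functions from intervals to $P$, ordered pointwise. Joins then fail to exist because of certain cycles in $P$. When these cycles are absent we construct joins by induction, cutting $P$ along chains.

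Flores, Kimura and Rognerud also remark that their criterion for trees has no evident extension to other acyclic quivers. The same method provides one. The \emph{reachability poset} of an acyclic quiver is its vertex set ordered by the existence of paths, and a \emph{diamond} is a poset $x<a,b<y$ with $a$ and $b$ incomparable.

\begin{thm2}
Let $Q$ be a finite acyclic quiver. Then $\qh(kQ)$ is a lattice if, and only if, no full subquiver of $Q$ has a reachability poset containing a crown or a diamond.
\end{thm2}

This resembles Pilaud's criterion for the acyclic reorientations of a directed graph to form a lattice \cite{Pil}. In combinatorial terms $\qh(kQ)$ is the poset of acyclic orientations of the hypergraph of paths in $Q$, which was studied for trees by Abram, Bastidas, G\'elinas, Pilaud and Sack \cite{ABGPS}.

In \S\ref{sec:qh} we obtain the numerical description of $\qh(\Lambda)$, and in \S\ref{sec:posets} we collect facts about crown-free posets. Theorem 1 is proved in \S\ref{sec:main} and Theorem 2 in \S\ref{sec:paths}. We finish with examples in \S\ref{sec:examples}; the first is a counterexample to the conjecture which can be checked directly after reading \S\ref{sec:qh}.

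\section{Quasi-hereditary structures}
\label{sec:qh}

Let $k$ be a field, and let $\Lambda$ be either the incidence algebra of a finite poset or the path algebra of a finite acyclic quiver. It has a basis consisting of the intervals $[x,y]$, respectively the paths, and composable basis elements multiply to a basis element. The vertices of a basis element $p$ form a poset $|p|$, which is a chain in the case of a path. For each $v\in|p|$ there is a unique factorisation $p=p_{\leq v}\,p_{\geq v}$ through $v$, and the ideal $\Lambda e_v\Lambda$ is spanned by those $p$ with $v\in|p|$.

An \emph{ordering} is a total order $\succ$ on the vertices. We read $u\succ v$ as `$u$ is higher than $v$', and reserve `above' and `below' for the given partial order. Write $m(p)$ for the highest vertex of $p$. For a right module $M$, let $M^{\succ j}$ be the submodule generated by the $Me_i$ with $i\succ j$, and define $M^{\succeq j}$ similarly. The \emph{standard module} is $\Delta_j=e_j\Lambda/(e_j\Lambda)^{\succ j}$. It has as basis those $p$ starting at $j$ with $m(p)=j$, so it contains the simple module $S_j$ once. The ordering is \emph{quasi-hereditary} if $\Lambda$ lies in the category $\Filt(\Delta)$ of modules filtered by standard modules.

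A \emph{quasi-hereditary structure} is a class of quasi-hereditary orderings with the same standard modules. Partial orders are also allowed in \cite{FKR}, but give no further classes \cite{DR92}. We order the set $\qh(\Lambda)$ of structures by inclusion of the categories $\Filt(\Delta)$. Up to reversal, this is the order by characteristic tilting modules $T$ used in \cite{FKR}, because $\Filt(\Delta)$ and $T^\perp$ are each other's $\Ext$-orthogonals \cite{Rin}.

For projective $M$ the next lemma is the length inequality behind the criterion of Cipriani and Woolf \cite[proof of Thm 4.1]{CW}. Their argument applies to any module; the filtration involved is the trace filtration of \cite{DR92}.

\begin{lemma}
\label{lem:length}
For any ordering and any finite-dimensional module $M$,
\[
\dim M\leq\sum_j \dim\big((M/M^{\succ j})e_j\big)\cdot\dim\Delta_j,
\]
with equality if and only if $M\in\Filt(\Delta)$.
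\end{lemma}
\begin{proof}
Let $d_j=\dim (M/M^{\succ j})e_j$. The layer $M^{\succeq j}/M^{\succ j}$ is generated at $j$ and vanishes at higher vertices, so is a quotient of $\Delta_j^{d_j}$. This gives the inequality, and a standard filtration in the case of equality. Conversely, $\Ext^1(\Delta_j,\Delta_i)=0$ for $j\succeq i$, since $\Delta_j$ is projective among the modules vanishing at vertices higher than $j$. Hence a standard filtration can be rearranged to have layers $\Delta_j^{n_j}$, with the highest $j$ at the bottom. It is then the filtration by the $M^{\succeq j}$, and $n_j=d_j$.
\end{proof}

Call $v\in|p|$ a \emph{peak} of $p$ if $m(p_{\leq v})=v=m(p_{\geq v})$, that is, if $v$ is higher than all other vertices of $p$ comparable with it. Note that $m(p)$ is a peak.

\begin{proposition}
\label{prop:numerical}
\leavevmode
\begin{enumerate}
\item An ordering is quasi-hereditary if and only if each basis element has only one peak.
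\item Let $m$ and $m'$ be the functions of two quasi-hereditary orderings. Then $\Filt(\Delta')\subset\Filt(\Delta)$ if and only if $m'(p)\leq m(p)$ for all $p$.
\end{enumerate}
Thus $\qh(\Lambda)$ is the set of these functions with the pointwise order.
\end{proposition}
\begin{proof}
(1) Take $M=\Lambda$ in Lemma \ref{lem:length}. The left side counts basis elements, and the right side counts basis elements together with a peak.

(2) Take $M=\Delta'_i$. The space $(M/M^{\succ j})e_j$ has as basis those $q$ from $i$ to $j$ with $m'(q)=i$ and $m(q)=j$. By (1), the right side therefore counts those $p$ starting at $i$ with $m'(p_{\leq m(p)})=i$. The left side counts the subset with $m'(p)=i$. So $\Filt(\Delta')\subset\Filt(\Delta)$ if and only if, for every $i$ and every $p$ starting at $i$,
\begin{equation}
\label{eq:compare}
m'(p_{\leq m(p)})=i\quad\Longrightarrow\quad m'(p)=i.
\end{equation}
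This clearly holds if $m'(p)\leq m(p)$. Conversely, assume (\ref{eq:compare}). Given any $p$, put $j=m(p)$ and $i=m'(p_{\leq j})$. Applying (\ref{eq:compare}) to $p_{\geq i}$ gives $m'(p_{\geq i})=i$. Hence $i$ is a peak of $p$ for the second ordering, and $m'(p)=i\leq j$ by (1).
\end{proof}

We say a finite poset has \emph{interpolation} if, whenever $m_\alpha\leq M_\beta$ for all $\alpha,\beta\in\{1,2\}$, some $m$ satisfies $m_\alpha\leq m\leq M_\beta$ for all $\alpha,\beta$. This property passes to retracts and to convex subsets. A finite poset with least and greatest elements is a lattice precisely when it has interpolation.

\section{Crown-free posets}
\label{sec:posets}

We write $u\parallel v$ when $u$ and $v$ are incomparable. In this section and the next, paths and connectedness refer to the comparability graph, unless we specify the Hasse diagram. An induced path in the comparability graph alternates between going up and down, and is called a \emph{fence}. The induced cycles of length at least four are exactly the crowns.

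Suppose $P$ is crown-free. The absence of $Z_4$ means that
\begin{equation}
\label{eq:chain}
\parbox{0.8\textwidth}{the common upper bounds of two incomparable elements form a chain, and so do their common lower bounds.}
\end{equation}
In particular, $u\vee v$ exists whenever $u$ and $v$ have an upper bound, dually for $u\wedge v$, and intervals are closed under both operations.

\begin{definition}
\label{def:forbidden}
The posets $B$, $C$, $F$ and $U_n$ for $n\geq1$ are generated by the following relations.
\begin{itemize}
\item[$B$:] $x<s<j<t<y$, \ $x<c<t$ \ and \ $s<c'<y$.
\item[$C$:] $x_1<x_2<x_3<y_1<y_2<y_3$, \ $x_1<a<y_1$, \ $x_3<b<y_3$ \ and \ $x_1<c<y_3$.
\item[$F$:] the fence $c<z_0>j<z_2>c'$, with a least element $x$ and a greatest element $z_1$ adjoined.
\item[$U_n$:] the fence $z_0>z_1<z_2>\cdots<z_{2n}$, together with $x<j<z_i$ for all $i$, \ $x<c<z_0$ \ and \ $x<c'<z_{2n}$.
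\end{itemize}
\end{definition}

These posets are crown-free. Indeed, the elements comparable with any one of $a,b,c,c'$ form a chain, so none of these lies on a crown. Deleting them leaves a chain, or a fence placed above a chain.

Say $c$ is \emph{parallel} to $j$ if $c\parallel j$ and both $c\wedge j$ and $c\vee j$ exist. We will use the following nesting condition.
\begin{itemize}
\item[(N)] Let $c$ and $c'$ be parallel to $j$. If $c\vee j$ and $c'\vee j$ are connected in $P_{>j}$, and $c\wedge j$ and $c'\wedge j$ are connected in $P_{<j}$, then one of the intervals $[c\wedge j,c\vee j]$ and $[c'\wedge j,c'\vee j]$ contains the other.
\end{itemize}
The existence and connectedness hypotheses are automatic when $c$, $c'$ and $j$ lie in a common interval.

\begin{lemma}
\label{lem:nesting}
A crown-free poset satisfies \textup{(N)} if and only if neither it nor its opposite contains $B$, $F$ or any $U_n$.
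\end{lemma}
\begin{proof}
In a copy of $B$, $F$ or $U_n$ the elements $c,c',j$ satisfy the hypotheses of (N). For $F$ and $U_n$ we have $c\vee j\parallel c'\vee j$. For $B$ we have $c'\vee j\not\leq c\vee j$ and $c'\wedge j\not\leq c\wedge j$. So (N) fails.

Conversely, let $c,c',j$ violate (N), and put $t=c\vee j$ and $t'=c'\vee j$. By (\ref{eq:chain}) either the two meets or the two joins are comparable. Up to duality and exchanging $c$ with $c'$, we may thus assume that
\begin{equation}
\label{eq:violation}
x=c\wedge j\ \leq\ s=c'\wedge j,\qquad\text{and either $t\parallel t'$, or $x<s$ and $t<t'$.}
\end{equation}
In both cases $c\parallel c'$. This is clear in the first; in the second $c'\not\leq c$, and $c<c'$ would make $\{c,s,c',t\}$ a crown. In the second case $\{x,s,j,t,t',c,c'\}$ is therefore a copy of $B$. In the first case we obtain $F$ if $t$ and $t'$ have an upper bound. Otherwise a shortest path in $P_{>j}$ from $P_{\geq t}$ to $P_{\geq t'}$, together with $x,j,c,c'$, is a copy of some $U_n$.
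\end{proof}

\begin{lemma}
\label{lem:bypass}
Let $X$ be a convex subset of a crown-free poset, and let $t^-<t<t^+$ lie in $X$. Suppose $t^+$ and $t^-$ are joined by a path in the Hasse diagram of $X$ which avoids $t$. Then there is $w\in X$ parallel to $t$ such that $w\vee t$ lies in the component of $t^+$ in $X_{>t}$.
\end{lemma}
\begin{proof}
Follow the path from $t^+$. Let $y$ be its last vertex in that component, and $u$ the first later vertex comparable with $t$. Either $u>t$ and $u\parallel y$, or $u<t$. In neither case are $y$ and $u$ adjacent in the Hasse diagram. So there are paths from $y$ to $u$ in $X$ whose interior is non-empty and consists of elements incomparable with $t$. Take a shortest one. If $u>t$ then adding $t$ produces a crown. Hence $u<t<y$. The path now has only one interior vertex $w$, for otherwise its vertices form a crown. Then $u<w<y$, as required.
\end{proof}

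\begin{lemma}
\label{lem:split}
A finite crown-free poset with at least two maximal elements is the union of two proper lower sets whose intersection is a chain, possibly empty.
\end{lemma}
\begin{proof}
Choose distinct maximal elements $y,y'$ for which the chain $S=P_{\leq y}\cap P_{\leq y'}$ is as large as possible. It suffices to show that $y$ and $y'$ lie in different components of $P\setminus S$. If not, take a shortest path
\[
y=y_0>x_1<y_1>\cdots>x_n<y_n=y'
\]
in $P\setminus S$. We may assume the $y_i$ are maximal. By the choice of $S$ we have $S\not\subset P_{\leq y_1}$. So $S$ has a greatest element $s$, and $s\not<y_1$. Let $l\geq2$ be least with $s<y_l$. Then $s,y_0,x_1,\ldots,x_l,y_l$ is a crown.
\end{proof}

\section{A characterisation of the lattice property}
\label{sec:main}

\begin{theorem}
\label{thm:main}
For a finite poset $P$ the following are equivalent:
\begin{enumerate}[(i)]
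\item $\qh(kP)$ is a lattice;
\item neither $P$ nor its opposite contains a crown, $B$, $C$, $F$ or any $U_n$;
\item $P$ is crown-free, satisfies \textup{(N)} and does not contain $C$.
\end{enumerate}
\end{theorem}

Since $C$ is self-dual, (ii) and (iii) are equivalent by Lemma \ref{lem:nesting}. We prove the remaining implications after some preparation. By Proposition \ref{prop:numerical}, replacing $P$ by its opposite reverses $\qh(kP)$, so we may argue by duality. We abbreviate $m([x,y])$ to $m(x,y)$.

\subsection*{Restriction and gluing}

For $X\subset P$, an \emph{interval of $X$} is an interval of $P$ contained in $X$. An ordering of $X$ is \emph{admissible} if, whenever $[x,v]$ and $[v,y]$ are intervals of $X$ with highest element $v$, so is $[x,y]$. Let $\QQ(X)$ be the poset of the resulting functions $m$ on the intervals of $X$. It has greatest and least elements, given by a linear extension and its reverse. We have $\QQ(P)=\qh(kP)$, and $\QQ(X)=\qh(kX)$ when $X$ is convex.

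\begin{lemma}
\label{lem:promote}
Let $m\in\QQ(P)$, and suppose $j$ is comparable with $m(I)$ for every interval $I\ni j$. Then moving $j$ to the top of an ordering defining $m$ gives a quasi-hereditary ordering. Moreover, for every $j\in P$ restriction identifies the convex subset
\[
\QQ_j=\{m\in\QQ(P)\mid m(I)=j\text{ whenever }j\in I\}
\]
with $\QQ(P\setminus j)$.
\end{lemma}
\begin{proof}
Intervals avoiding $j$ are unaffected. If $j\in I$, a peak $v\neq j$ of $I$ for the new ordering is incomparable with $j$. It was then a peak before, so $v=m(I)$, a contradiction. In particular each element of $\QQ_j$ comes from an ordering with $j$ highest. Such an ordering is quasi-hereditary precisely when its restriction to $P\setminus j$ is admissible.
\end{proof}

Say $X'\subset X$ is \emph{lower in $X$} if each interval $[x,y]$ of $X$ with $y\in X'$ lies in $X'$.

\begin{lemma}
\label{lem:restrict}
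If $X'$ is lower in $X$ and $\QQ(X)$ is a lattice, then $\QQ(X')$ is a lattice and restriction preserves joins. Consequently, condition \textup{(i)} passes to convex subsets of $P$.
\end{lemma}
\begin{proof}
Extend an admissible ordering of $X'$ by placing $X\setminus X'$ on top, ordered by a linear extension. The result is admissible, with $m(x,y)=y$ for $y\notin X'$. This extension is a section of the restriction map, and is right adjoint to it. The last claim follows by combining the first with its dual.
\end{proof}

Let $S\subset X$ be a chain which is a lower set of $P$. We say $t\in S$ is \emph{bypassed in $X$} if some path in the Hasse diagram of $P$, with vertices in $X\setminus t$, joins $S_{<t}$ to $S_{>t}$.

\begin{lemma}
\label{lem:glue}
Let $X=X_1\cup X_2$, where $X_1$ and $X_2$ are lower in $X$ and $S=X_1\cap X_2$ is a chain and a lower set of $P$. Suppose $\QQ(X_1)$ and $\QQ(X_2)$ are lattices, and no element of $S$ is bypassed in both $X_1$ and $X_2$. Then $\QQ(X)$ is a lattice.
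\end{lemma}
\begin{proof}
Given two elements of $\QQ(X)$, form the joins of their restrictions to $X_1$ and to $X_2$. These agree on $S$ by Lemma \ref{lem:restrict}, so define a function $J$ on the intervals of $X$. It suffices to show that $J$ comes from an ordering. Indeed, that ordering is then admissible, since any two intervals $[x,v]$ and $[v,y]$ of $X$ lie in the same $X_i$, and $J$ is the required join.

Let $\Rightarrow_i$ be the transitive relation generated by $J(I)\Rightarrow_i v$, where $I$ is an interval of $X_i$ and $v\in I\setminus J(I)$. Each $\Rightarrow_i$ is acyclic, and we must show their union is. We use the following observation.
\begin{itemize}
\item[$(*)$] If $a,b\in S$ and $a\Rightarrow_i b$, and $t$ lies strictly between them and is not bypassed in $X_i$, then $a\Rightarrow_i t$.
\end{itemize}
This holds because the union of the intervals witnessing $a\Rightarrow_i b$ is connected in the Hasse diagram, and so contains $t$.

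Suppose there is a cycle $a_1\Rightarrow a_2\Rightarrow\cdots\Rightarrow a_n\Rightarrow a_1$, with $n$ minimal. Then $n\geq2$, the types of the steps alternate, and all $a_l$ lie in $S$. Let $t_l$ be the value of $J$ on the interval with ends $a_l$ and $a_{l+1}$. We have $t_l\neq a_{l+1}$ by acyclicity. Also $t_l\neq a_l$, as otherwise step $l$ has both types and can be merged with its neighbour. So $t_l$ lies strictly between the ends, and $t_l\Rightarrow a_l$ and $t_l\Rightarrow a_{l+1}$ hold with both types. If step $l$ has type $i$, then $(*)$ shows $t_l$ is bypassed in $X_i$, and hence not in $X_{3-i}$.

Choose $l$ so that $a_l$ is greatest, and let $i$ be the type of step $l$. If $a_{l-1}<t_l$ then $(*)$ gives $a_{l-1}\Rightarrow_{3-i}t_l\Rightarrow_{3-i}a_{l+1}$, which shortens the cycle. Otherwise $a_{l+1}<t_{l-1}<a_l$, and $(*)$ gives $a_l\Rightarrow_i t_{l-1}\Rightarrow_i a_l$. Both are impossible.
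\end{proof}

\subsection*{Obstructions}

All our obstructions have the same shape. Let $H\subset P$ be a chain, possibly empty, and let $\Gamma$ be a cyclic sequence of distinct elements of $P\setminus H$. Assume consecutive elements of $\Gamma$ are comparable, with no element of $H\cup\Gamma$ strictly between them. An element of $\Gamma$ is an \emph{ascent} if it is above its predecessor, and a \emph{descent} otherwise. An \emph{arc} is a proper, non-empty, consecutive subsequence.

\begin{lemma}
\label{lem:cycle}
Suppose two ascents and two descents of $\Gamma$ are marked, and the following hold for each interval $I$ meeting $\Gamma$.
\begin{enumerate}[(a)]
\item If $I$ meets $H$, then each $v\in I\cap\Gamma$ either is comparable with an element of $I\cap H$, or is unmarked and has its predecessor in $I$.
\item If $I$ avoids $H$, then $I\cap\Gamma$ is an arc. Its first element is $\leq$ each marked ascent in it, and $\geq$ each marked descent in it.
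\end{enumerate}
Then $\qh(kP)$ is not a lattice.
\end{lemma}
\begin{proof}
For each marked $b$ define an ordering as follows, starting from the top. First comes $H$ in a fixed order, then $\Gamma$ read cyclically from $b$, and then the rest of $P$, ordered by a fixed linear extension.

These orderings are quasi-hereditary. A peak of $I$ outside $H\cup\Gamma$ must be the greatest element of $I$, and hence the highest. A peak in $H$ is highest as $H$ is a chain. By (a) there is no peak in $\Gamma$ when $I$ meets $H$. When $I$ avoids $H$, the only candidates in $\Gamma$ are $b$ and the first element of the arc, and these are comparable by (b).

Let $m_b$ be the corresponding function. If $I$ meets $H$ or avoids $\Gamma$ then $m_b(I)$ is independent of $b$. Otherwise it equals $b$ when $b\in I$, and the first element of the arc when $b\notin I$. Hence (b) gives $m_b\leq m_{b'}$ for each marked descent $b$ and marked ascent $b'$.

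Suppose $m$ interpolates, and let $u$ be the predecessor of $v\in\Gamma$. If $v<u$, choose a marked descent $b\neq v$. Then $m_b(v,u)=u$, so $m(v,u)=u$. If $v>u$, a marked ascent other than $v$ shows similarly that $m(u,v)=u$. So in an ordering defining $m$ each element of $\Gamma$ is higher than the next, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, \textup{(i)$\implies$(iii)}]
We treat the three conditions in turn.

\emph{Crowns.} If $P$ contains a crown $\Gamma$ then by Lemma \ref{lem:restrict} we may assume $P$ is its convex hull. The elements of $\Gamma$ are then minimal or maximal in $P$, so an interval contains at most two of them, which are consecutive. Lemma \ref{lem:cycle} applies with $H=\emptyset$.

\emph{Condition \textup{(N)}.} Suppose $P$ is crown-free but (N) fails, with notation as in (\ref{eq:violation}). If $t\parallel t'$ and they have an upper bound, replace $j$ by $t\wedge t'$. Since $P_{\leq t\wedge t'}$ is a chain, this changes none of $x,s,t,t'$, and (N) is still violated. Thus if $t\parallel t'$, every interval containing both contains $j$.

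Let $t=z_0,z_1,\ldots,z_n=t'$ be a shortest path in $P_{>j}$. Note that $n=1$ exactly in the second case of (\ref{eq:violation}). Take
\[
H=\{j\},\qquad \Gamma=(x,c,z_0,\ldots,z_n,c',s),
\]
where $s$ and $x$ are listed only once if equal. Mark the ascent $z_0$ and the descent $s$. If $n=1$ also mark $z_1$ and $x$, and if $n\geq2$ also mark $z_1$ and $z_2$. In either case this adds one ascent and one descent. Only $c$ and $c'$ are incomparable with $j$, and their predecessors are $c\wedge j$ and $c'\vee j$. So (a) holds.

For (b), let $I$ be an interval avoiding $j$. It cannot meet both $\{x,s\}$ and the path. We make three further observations.

First, $I$ does not contain $z_i$ and $z_l$ with $l\geq i+2$. Otherwise their meet and join lie in $I$, and hence in $P_{>j}$, so $l=i+2$. By our choice of $j$ we have $(i,l)\neq(0,n)$, say $l<n$. But $z_{l+1}$ is comparable with $z_i\wedge z_l$ or with $z_i\vee z_l$, which shortens the path.

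Second, if $c,z_i\in I$ then $z_0\in[c,c\vee z_i]\subset I$, so $i\leq1$. If $i=1$ then $z_1>z_0$. For otherwise $z_1<z_0,z_2$, so $P_{\leq z_1}$ is a chain and $c\wedge z_1<j<z_1$. Likewise, $c',z_i\in I$ implies $z_n\in I$ and $i\geq n-1$.

Third, $I$ does not contain both $c$ and $c'$. Suppose it does. Then $c\vee c'>j$, as otherwise $\{c,c',j,t,t',c\vee c'\}$ is a crown if $n\geq2$, and $\{c,s,t,c\vee c'\}$ is one if $n=1$. Hence $t,t'\in I$, so $n=1$. Now $c\wedge c'<j$, as otherwise $\{c\wedge c',s,c',t\}$ is a crown. Thus $j\in I$, a contradiction.

Since also $c\wedge s=x$, it follows that $I\cap\Gamma$ is empty or is an arc within one of
\[
(s,x,c),\quad (c,z_0,z_1),\quad (z_i,z_{i+1}),\quad (z_{n-1},z_n,c'),\quad (c',s,x),
\]
where the whole of the second can occur only if $z_0<z_1$. This gives (b).

\emph{The poset $C$.} Suppose $P$ is crown-free, satisfies (N) and contains $C$. Replace $x_3$ by $b\wedge y_1$, which gives another copy of $C$, and put
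\[
x=a\wedge x_2,\qquad g=b\wedge y_2,\qquad e=c\wedge y_2,\qquad f=c\vee x_2 .
\]
Apply (N) to $a$ and $c$ at $x_2$. As $c\not\leq y_1$, we obtain $f\geq a\vee x_2$ and $c\wedge x_2\leq x$. By (\ref{eq:chain}) it follows that $f>y_2$. Dually $e<x_2$ and $c\vee y_2>b$. Therefore
\[
e=c\wedge x_2=c\wedge y_2\leq x\qquad\text{and}\qquad f=c\vee x_2=c\vee y_2>b.
\]
Take $H=\{x_2,y_2\}$ and $\Gamma=(e,x,a,y_1,x_3,g,b,f,c)$, omitting repetitions if $e=x$ or $x_3=g$. Mark the descents $e,x_3$ and the ascents $y_1,f$. The incomparable pairs in $\Gamma\times H$ are $(a,x_2)$, $(b,y_2)$, $(c,x_2)$ and $(c,y_2)$. In each case the predecessor of the first element is the meet or join of the pair, so (a) holds.

Let $I$ avoid $H$. It meets at most one of $\{e,x\}$, $\{x_3,g,y_1\}$ and $\{f\}$. Moreover:
\begin{itemize}
\item If $a\in I$ then $x_3,g,b,f\notin I$. Indeed $a<y_2<f$, and $a\wedge b$ lies in the chain $P_{\leq g}$, so is below $x_2$.
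\item If $b\in I$ then $e,x,y_1\notin I$. Indeed $x<x_2<b$, and $b\vee y_1$ lies in the chain $P_{\geq y_1}$, so is above $y_2$.
\item If $c\in I$ then $x_3,g,y_1,a,b\notin I$. For the first three, the meet and join with $c$ are $e$ and $f$. Next, $c\wedge a=e$, while $c\vee a>x_2$ by (N) applied to $c$ and $x_2$ at $a$. The case of $b$ is dual.
\end{itemize}
Since $c\wedge x=e$ and $y_1\wedge g=x_3$, the set $I\cap\Gamma$ is empty or is an arc within one of
\[
(c,e,x),\ \ (e,x,a),\ \ (a,y_1),\ \ (y_1,x_3,g),\ \ (x_3,g,b),\ \ (b,f),\ \ (f,c).
\]
Marked elements occur only in first or second place, so (b) holds.
\end{proof}

\subsection*{Existence of joins}

\begin{lemma}
\label{lem:root}
Let $P$ be a finite lattice with least element $0$ and greatest element $1$, and let $m_\alpha\leq M_\beta$ in $\QQ(P)$. The set
\[
E=\{j\in P\mid m_\alpha(x,1)\leq j\text{ for all $x\leq j$ and all $\alpha$}\}
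\]
has a least element $j$, and $m_\alpha(I)\leq j\leq M_\beta(I)$ for all intervals $I\ni j$ and all $\alpha,\beta$.
\end{lemma}
\begin{proof}
The set $E$ contains $1$ and is closed under meets, so $j$ exists. Let $j\in I=[x,y]$. Then $m_\alpha(x,1)\in I$, so $m_\alpha(I)=m_\alpha(x,1)\leq j$. Put $v=M_\beta(0,y)$. For $u\leq v\wedge j$ we have $m_\alpha(u,1)\leq j$ and
\[
m_\alpha(u,1)=m_\alpha(u,y)\leq M_\beta(u,y)=v.
\]
Hence $v\wedge j\in E$, so $j\leq v$. Thus $v\in I$ and $M_\beta(I)=v\geq j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, \textup{(ii)$\implies$(i)}]
Condition (ii) passes to full subposets, so we argue by induction on the size of $P$. We may also use (iii).

\emph{Step 1: reduction to lattices.} Suppose $P$ has two maximal elements, and write $P=X_1\cup X_2$ with intersection $S$ as in Lemma \ref{lem:split}. If $t\in S$ is bypassed in both, Lemma \ref{lem:bypass} gives $w_i\in X_i$ parallel to $t$, such that both $w_i\vee t$ are connected in $P_{>t}$ to the successor of $t$ in $S$. The meets $w_i\wedge t$ lie in the chain $S$. The joins $w_i\vee t\in X_i\setminus S$ are incomparable, contradicting (N). So Lemma \ref{lem:glue} applies.

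By duality we may now assume $P$ has a least element $0$ and a greatest element $1$. It is then a lattice by (\ref{eq:chain}). It has no five-element fence, since adjoining $0$ and $1$ to one gives $F$ or its opposite.

For $j\in P$ let $R$ be the set of elements incomparable with $j$. For $v\in R$ write $s(v)=v\wedge j$ and $t(v)=v\vee j$. By (N) the intervals $[s(v),t(v)]$ are totally ordered by inclusion. If $R\neq\emptyset$, choose $v_0\in R$ giving the smallest, and put
\[
S=P_{\leq s(v_0)},\qquad Y=P_{\geq t(v_0)}.
\]
These are chains by (\ref{eq:chain}), and any element below both $j$ and an element of $R$ lies in $S$. Call $j$ \emph{special} if $R\neq\emptyset$, $S=P_{<j}$ and $Y=P_{>j}$.

\emph{Step 2: if $j$ is not special then $\QQ_j$ is a lattice.} If $R=\emptyset$ then $\QQ_j\cong\QQ(P_{<j})\times\QQ(P_{>j})$. Otherwise, by duality, assume $S\neq P_{<j}$. The subsets
\[
X_1=S\cup R\cup P_{>j}\qquad\text{and}\qquad X_2=P_{<j}
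\]
are lower in $P\setminus j$, cover it, and intersect in $S$. By induction $\QQ(X_2)$ is a lattice. The intervals of $X_1$ are exactly the intervals of the smaller poset $X_1\cup\{j\}$ which avoid $j$. So $\QQ(X_1)$ is a lattice by induction and Lemma \ref{lem:promote}. By Lemma \ref{lem:glue} it remains to rule out an element $u\in S$ bypassed in both. Let $u^+$ be the successor of such an element in $S$.

The bypass in $X_1$ leaves $S_{<u}$ along an edge of the Hasse diagram. This edge ends at some $v\in R$ with $v\parallel u$. Applying Lemma \ref{lem:bypass} to $X_2$ gives $w\parallel u$ such that $w\vee u$ is connected to $u^+$ in the open interval $(u,j)$. Take a shortest path $y=z_0,z_1,\ldots,z_l=u^+$ in $(u,j)$ starting above $w$. Since $w\notin S$ we have $l\geq1$. The path starts downwards, and ends downwards because $u^+$ covers $u$, so $l$ is odd. If $l\geq3$ then $w,z_0,z_1,z_2,z_3$ is a fence. Hence $l=1$, that is $w,u^+<y<j$.

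Neither $w$ nor $y$ lies in $S$, so both are incomparable with $v$ and $v_0$. Also $u^+<v_0$ and $v\parallel u^+$, so $v\not\geq v_0$. If $v<v_0$ then $v,v_0,u,y,w$ is a fence. Otherwise the chain $0<u<u^+<y<j<1$ and the elements $a=w$, $b=v_0$, $c=v$ form a copy of $C$. Both are excluded.

\emph{Step 3: interpolation.} Let $m_\alpha\leq M_\beta$ in $\QQ(P)$, and take $j$ as in Lemma \ref{lem:root}. Move $j$ to the top of all four orderings, using Lemma \ref{lem:promote}. This can only increase the $m_\alpha$ and decrease the $M_\beta$, and it preserves $m_\alpha\leq M_\beta$. So we may assume all four lie in $\QQ_j$, and by Step 2 that $j$ is special. Fix orderings defining them. We claim there is $r\in S\cup Y$ such that
\begin{equation}
\label{eq:second}
m_\alpha(I)\leq r\leq M_\beta(I)\quad\text{for all $\alpha,\beta$ and all intervals $I$ with $r\in I$ and $j\notin I$.}
\end{equation}

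Assume this for the moment. Since $r$ is comparable with $j$, Lemma \ref{lem:promote} allows us to move $r$ to the top of all four orderings. The element $r$ is not special, because it is comparable with both $j$ and $v_0$. By Step 2 the four new functions have an interpolant in $\QQ_r$, and this takes the value $r$ or $j$ on each interval containing $j$. Move $j$ back to the top of its ordering. By (\ref{eq:second}) the result interpolates between the $m_\alpha$ and the $M_\beta$.

\emph{Step 4: proof of the claim.} Let $r$ be the least element of $S$ which, for both $m_\alpha$, is the highest element of $S_{\geq r}$. This is the element given by Lemma \ref{lem:root} for the chain $S$, so $M_\beta(0,r)=r$ for both $\beta$. An interval containing $r$ but not $j$ lies in the lower set $S\cup R$.

Suppose first that the left inequality in (\ref{eq:second}) always holds for this $r$. Given such an interval $I=[x,y]$, put $v=M_\beta(0,y)$ and $u=v\wedge r$. Then $m_\alpha(u,y)\leq r$ and $m_\alpha(u,y)\leq M_\beta(u,y)=v$, so $m_\alpha(u,y)=u$. Hence $u$ is highest in $S_{\geq u}$ for both $m_\alpha$, which forces $u=r$. Thus $v\in I$ and $M_\beta(I)=v\geq r$, and the claim holds.

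Suppose instead that $h=m_\alpha(I)\not\leq r$ for some $\alpha$ and some $I\subset S\cup R$ containing $r$. Fix $\alpha$, and choose $I$ so that $h$ is as high as possible for $m_\alpha$. The definition of $r$ shows $h\in R$. Shrinking $I$, we may assume $I=[x,y]$ with $x=h\wedge r$ and $y=h\vee r\in R$. We have $t(h)=t(y)$: either $y=h$, or $s(h)<r\leq s(y)$ and nesting gives $t(y)\leq t(h)$. Denote this element by $t$. We show that
\begin{equation}
\label{eq:climb}
m_\alpha(h,t)=t.
\end{equation}
If not, then $w=m_\alpha(h,t)$ lies in $R$. It is comparable with $y$, since otherwise $w,h,y,r,j$ is a fence. So $I'=[x,w\vee y]$ lies in $S\cup R$. The elements of $I'$ which are $\leq r$ belong to $I$, so $m_\alpha(I')\not\leq r$. By the choice of $h$ we get $m_\alpha(I')=h$, and hence $w=h$. But then $h$ and $j$ are two peaks of $[x,t]$. This proves (\ref{eq:climb}).

For $m_\alpha$ we now have $t\succ h\succ r$. For each $M_\beta$, (\ref{eq:climb}) gives $M_\beta(h,t)=t$, while $M_\beta(I)\in[h,y]$. So for $M_\beta$ the element $t$ is higher than all of $I$, and hence also than all of $[0,r]$. In summary, unless the claim holds there is $y\in R$ such that
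\begin{itemize}
\item $t(y)$ is higher than all of $S_{\geq s(y)}$ for some $m_\alpha$, and higher than all of $S_{\leq s(y)}$ for every $M_\beta$.
\end{itemize}
Dually, unless the claim holds there is $y'\in R$ such that
\begin{itemize}
\item $s(y')$ is higher than all of $Y_{\leq t(y')}$ for some $M_\beta$, and higher than all of $Y_{\geq t(y')}$ for every $m_\alpha$.
\end{itemize}
If $[s(y),t(y)]\subset[s(y'),t(y')]$ then $t(y)\succ s(y')\succ t(y)$ for some $M_\beta$. If the opposite inclusion holds then the same is true for some $m_\alpha$. Since the two intervals are nested, this contradiction proves the claim and the theorem.
\end{proof}

\section{Path algebras}
\label{sec:paths}

Let $Q$ be a finite acyclic quiver. A path has only one peak, so Proposition \ref{prop:numerical} recovers the fact that every ordering is quasi-hereditary \cite{DR89}. A linear extension of the reachability poset and its reverse give greatest and least elements of $\qh(kQ)$.

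\begin{proof}[Proof of Theorem 2]
Let $Z$ be a full subquiver. Placing the remaining vertices on top in a fixed order identifies $\qh(kZ)$ with a convex subset of $\qh(kQ)$. So the lattice property passes to full subquivers. Suppose the reachability poset of $Z$ contains a crown or a diamond $\Gamma$. We may assume $Z$ is the convex hull of $\Gamma$.

We repeat the construction of Lemma \ref{lem:cycle} with $H=\emptyset$. For a crown, each path meets $\Gamma$ in at most two vertices, which are consecutive. For a diamond $x<a,b<y$ take $\Gamma=(x,a,y,b)$, with marked ascents $a,y$ and descents $b,x$. A path which meets $\Gamma$ does so either in an arc satisfying (b), or in $\{x,y\}$. On paths of the second kind $m_b=m_x=x$ and $m_a=m_y=y$. Thus in all cases the functions of the descents lie below those of the ascents. Evaluating an interpolant on paths joining consecutive vertices of $\Gamma$ shows, as before, that each is higher than the next. So $\qh(kQ)$ is not a lattice.

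Conversely, assume the condition, and let $m_\alpha\leq M_\beta$. Call a vertex $j$ of a full subquiver $Z$ \emph{free in $Z$} if, for all $\alpha$ and $\beta$, we have $m_\alpha(p)=j$ for each path $p$ in $Z$ starting at $j$, and $M_\beta(p)=j$ for each path $p$ in $Z$ ending at $j$. Then $m_\alpha(p)\leq j\leq M_\beta(p)$ for every path in $Z$ through $j$. It suffices to show that every non-empty $Z$ has a free vertex. Indeed, removing free vertices one at a time, and listing them from highest to lowest, then produces an interpolant.

The reachability poset of $Z$ has a maximal element $z$ with $Z_{\leq z}$ a chain, or a minimal element $z$ with $Z_{\geq z}$ a chain. Otherwise, as there are no diamonds, each maximal element lies above two minimal ones and each minimal element lies below two maximal ones. A shortest cycle in the resulting bipartite graph would be a crown. By duality assume $z$ is maximal.

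If $Z=\{z\}$ there is nothing to prove. Otherwise, by induction, some $b$ is free in $Z\setminus z$. Suppose neither $b$ nor $z$ is free in $Z$. Then for some $\alpha$ and $\beta$ there are a path $q$ in $Z$ from $b$ to $z$ with $m_\alpha(q)=z$, and a path $p$ in $Z$ from some $a\neq z$ to $z$ with $M_\beta(p)=a$. Since $m_\alpha\leq M_\beta$, also $M_\beta(q)=z$ and $m_\alpha(p)=a$. Thus $a\succ z\succ b$ for both $m_\alpha$ and $M_\beta$. But $a$ and $b$ lie in the chain $Z_{<z}$, so are joined by a path in $Z\setminus z$. Whichever its direction, this contradicts the freeness of $b$.
\end{proof}

\section{Examples}
\label{sec:examples}

The first example disproves the conjecture using only Proposition \ref{prop:numerical}.

\begin{example}
Let $P=B$, a crown-free planar lattice. For $b\in\{s,x,t,y\}$ consider the ordering in which $j$ is highest, followed by the cycle $(x,c,t,y,c',s)$ read from $b$. The intervals which are not chains are $[x,t]$, $[s,y]$ and $[x,y]$. Each has $j$ as its only peak, because $x\succ c$ and $y\succ c'$. So all four orderings are quasi-hereditary. Their values on the non-trivial intervals avoiding $j$ are as follows.
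\[
\begin{array}{c|cccccccc}
 & [x,c] & [c,t] & [t,y] & [c',y] & [s,c'] & [x,s] & [c,y] & [x,c']\\ \hline
m_s & x & c & t & y & s & s & c & s\\
m_x & x & c & t & y & c' & x & c & x\\ \hline
m_t & x & t & t & y & c' & s & t & c'\\
m_y & x & c & y & y & c' & s & y & c'
\end{array}
\]
Thus $m_s,m_x\leq m_t,m_y$. By the first six columns, a structure in between would satisfy $x\succ c\succ t\succ y\succ c'\succ s\succ x$. Hence $m_s$ and $m_x$ have no join.
\end{example}

The next example records two ranges in which the conjecture is correct.

\begin{example}
Each poset in Definition \ref{def:forbidden} has at least seven elements and an antichain of size three. So the conjecture holds for posets with at most six elements, and for posets of width at most two. For instance, the commutative ladder $\{0,1\}\times\{1,\ldots,n\}$ satisfies (\ref{eq:chain}) and has width two, so its quasi-hereditary structures form a lattice for every $n$. The counterexamples with seven elements are precisely $B$, $F$, $U_1$ and the opposites of the last two.
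\end{example}

The final example shows that imposing a relation can create the lattice property.

\begin{example}
Let $Q$ consist of the arrows $x\to a\to y$ and $x\to b\to y$. By Theorem 2 the poset $\qh(kQ)$ is not a lattice. Identifying the two paths from $x$ to $y$ gives the incidence algebra of the diamond, whose quasi-hereditary structures do form a lattice by Theorem 1. It has fourteen elements: four each with $m(x,y)=x$ or $y$, and three each with $m(x,y)=a$ or $b$.
\end{example}

\end{document}
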